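\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\cL}{\mathcal{L}}

\title{Ramsey numbers of sets of cycles versus general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a set of cycle lengths $\cL=\{n_1<n_2<\cdots\}$, let $R(C_\cL,H)$ be the least $N$ such that every $N$-vertex graph has a cycle with length in $\cL$ or a copy of $H$ in its complement. We show that $R(C_\cL,H)=O(|H|)$ for all graphs $H$ if and only if $\cL$ is infinite and $n_{i+1}\le K^{n_i}$ for some constant $K$. For odd lengths, a linear bound was previously known under the condition $n_{i+1}\le Kn_i$, by work of Liu and Montgomery. For every such set we determine $R(C_\cL,H)$ up to a factor $K^{O(1)}$ for all $H$. We also prove that Burr's lower bound is exact when the colour classes of $H$ are small compared with $n_1$, however many classes there are.

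The main step shows that a graph $G$ with $|G|/\alpha(G)\ge\rho$, for large $\rho$, has cycles of all lengths in an interval $[g,\rho^{cg}]$. This is optimal up to the absolute constant $c$.
\end{abstract}

\section{Introduction}

Given a family of graphs $\mathcal F$ and a graph $H$, the Ramsey number $R(\mathcal F,H)$ is the least $N$ such that every $N$-vertex graph contains a member of $\mathcal F$ or has a copy of $H$ in its complement. Write $\sigma(H)$ for the smallest size of a class in a proper $\chi(H)$-colouring of $H$. The disjoint union of $\chi(H)-1$ cliques of order $n-1$ and a clique of order $\sigma(H)-1$ shows that, for $n\ge\sigma(H)$,
\begin{equation}\label{eq:burr}
R(C_n,H)\ge(\chi(H)-1)(n-1)+\sigma(H).
\end{equation}
Burr~\cite{B81} proved that equality holds when $n$ is large in terms of $H$, and much work has gone into finding how large $n$ must be. Following a conjecture of Allen, Brightwell and Skokan~\cite{ABS} and work of Pokrovskiy and Sudakov~\cite{PS20}, Haslegrave, Hyde, Kim and Liu~\cite{HHKL} showed that $n\ge C|H|\log^4\chi(H)$ suffices. Kuang and Wang~\cite{KW} recently removed the logarithmic factor. For $H=K_k$, Keevash, Long and Skokan~\cite{KLS} showed that the threshold has order $\log k/\log\log k$.

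Any theorem of this kind must bound $H$ in terms of $n$, since there are graphs of large girth with very small independence number~\cite{E59}. For the same reason, a bound of the order of \eqref{eq:burr} can hold for all cliques only if infinitely many lengths are forbidden. For a set $\cL=\{n_1<n_2<\cdots\}$ of integers with $n_1\ge3$, let $C_\cL=\{C_\ell:\ell\in\cL\}$. Burr's construction applies to $C_\cL$ with $n=n_1$. For which sets $\cL$ is it essentially optimal against all graphs at once? In particular, when is $R(C_\cL,H)=O(|H|)$?

The last question asks which sets of lengths are unavoidable in graphs with $|G|/\alpha(G)$ large. It was studied by Sudakov and Verstra\"ete~\cite{SV11}, motivated by problems of Erd\H{o}s and Hajnal. Their results apply to sequences growing as fast as $n_{i+1}=2^{n_i}$, but lose a factor $e^{O(\log^*|G|)}$; see also~\cite{SV08}. In their solution of the odd cycle problem of Erd\H{o}s and Hajnal, Liu and Montgomery~\cite{LM} obtained bounds independent of $|G|$, from hypotheses on the average degree or the chromatic number. Their results give $R(C_\cL,H)=O(|H|)$ for infinite sets of even lengths with $n_{i+1}\le\exp(n_i^{1/10})$, and for infinite sets of odd lengths with $n_{i+1}\le Kn_i$.

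Our main result answers both questions, and shows that parity plays no role. Call $\cL$ \emph{$K$-tame} if it is infinite and $n_{i+1}\le K^{n_i}$ for all $i$.

\begin{theorem}\label{thm:main}
There is a constant $C$, and for every integer $K\ge2$ there is $\varepsilon>0$, such that the following holds. Let $\cL$ be a $K$-tame set with least element $n\ge 3$.
\begin{enumerate}[(i)]
\item For every graph $H$ we have $R(C_\cL,H)\le K^C\big((\chi(H)-1)n+|H|\big)$.
\item If $H$ has a $\chi(H)$-colouring with smallest class of size $\sigma(H)$ and all classes of size at most $\varepsilon n$, then
\[R(C_\cL,H)=(\chi(H)-1)(n-1)+\sigma(H).\]
\end{enumerate}
Conversely, if $\cL$ is not $K$-tame for any $K$, then $R(C_\cL,K_k)/k$ is unbounded.
\end{theorem}

Since $R(C_\cL,H)\ge\max\{(\chi(H)-1)(n-1),|H|\}$, part~(i) gives the order of magnitude of the Ramsey number for every $H$. Part~(ii) places no bound on $|H|$ or $\chi(H)$. It contains the theorems of~\cite{HHKL} and~\cite{KW}: take $\cL=\{n,2^n,2^{2^n},\dots\}$ and note that when $|H|\le\varepsilon n$, the graphs concerned have fewer than $2^n$ vertices.

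The proof of part~(i) also gives the following statement about cycle lengths.

\begin{theorem}\label{thm:interval}
There are constants $c,\rho_0>0$ such that, if $|G|/\alpha(G)\ge\rho\ge\rho_0$, then for some $g\ge3$ the graph $G$ contains a cycle of every integer length in $[g,\rho^{cg}]$.
\end{theorem}

For comparison, Liu and Montgomery~\cite{LM} found all odd lengths in an interval $[g,k^{1-o(1)}g]$ in graphs of chromatic number $k$. An exponentially long interval cannot be obtained from the chromatic number alone. Indeed, there are generalised Mycielski graphs of any fixed chromatic number whose odd girth is arbitrarily large and whose order is polynomial in their odd girth (see~\cite{GJS}).

\smallskip
\noindent\emph{Lower bound construction.}
We recall the construction of Erd\H{o}s~\cite{E59}. Let $\rho$ be a large integer, let $g\ge3$, and put $d=\rho^2$ and $N=d^{2g}$. The expected number of cycles of length at most $g$ in $G(N,d/N)$ is at most $\sqrt N$, and with probability at least $1/2$ its independence number is at most $3N\log d/d$. Deleting a vertex from each short cycle, we obtain a graph $G$ with $|G|/\alpha(G)\ge\rho$ whose cycle lengths all lie in $(g,\rho^{4g}]$. So Theorem~\ref{thm:interval} is optimal up to the value of $c$. If $\cL$ is not $\rho^4$-tame, then it misses such an interval, and $R(C_\cL,K_k)>\rho(k-1)$ for $k=\alpha(G)+1$. This proves the last assertion of Theorem~\ref{thm:main}.

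\smallskip
We use the idea of adjusters from~\cite{LM}, and our starting point is the gadget built from a shortest odd cycle in~\cite{HHKL}. The use of breadth-first search layers goes back to~\cite{EFRS,SV11}, and the stability argument follows the broad plan of~\cite{KLS}. The main new ingredients are a way of selecting one scale at which adjusters are plentiful and balls grow exponentially, and a random walk argument that treats all larger scales simultaneously. It would be interesting to know whether Theorem~\ref{thm:interval} holds with the fractional chromatic number in place of $|G|/\alpha(G)$.

\smallskip
\noindent\textbf{Organisation.} Section~\ref{sec:outline} outlines the proof and Section~\ref{sec:prelim} collects our tools. We develop the expansion properties in Section~\ref{sec:expansion} and construct adjusters in Section~\ref{sec:adjusters}. Theorems~\ref{thm:main}(i) and~\ref{thm:interval} are proved in Section~\ref{sec:gaps}, and Theorem~\ref{thm:main}(ii) in Section~\ref{sec:stability}.

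\section{Outline}\label{sec:outline}

Let $G$ have no cycle with length in $\cL$. We aim to find a constant proportion of its vertices inducing only components of order less than $n$. Breadth-first search achieves this when $|G|$ is at most exponential in $n$. Repeating that argument loses a constant factor for each further exponential, which accounts for the iterated logarithm in~\cite{SV11}.

We look instead for adjusters of scale $r$, which join two vertices by paths of all lengths from $r$ to $14r$. Going through the scales in increasing order, we delete the adjusters at each scale where they are rare. The total loss is small, so we reach a scale $r$ at which adjusters are plentiful and no smaller ones remain. The absence of smaller adjusters forces balls to grow exponentially up to radius $r$. A volume argument then produces a minor $\Gamma$, with average degree exponential in $r$, in which every edge carries an adjuster. To prove that adjusters exist in the first place, we run the same argument with short odd cycles.

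Because of the adjusters, a single length missing from $G$ forces a whole interval $(s,2s]$ of lengths to be missing from $\Gamma$. Each such gap organises the shorter cycles of $\Gamma$ into blocks. If the gaps are at most exponentially far apart, then a random walk is unlikely to stay long in any block, and so there are arbitrarily long walks which never do. We show that these walks cannot repeat a vertex, a contradiction.

For the exact result, we use the approximate one to cover almost all of a minimal counterexample by well-connected sets of order $\Theta(n)$. The result on gaps shows that there are few connections between different clusters of these sets. We can therefore isolate one cluster and find $C_n$ there.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $d(G)$ denotes the average degree. For $X\subseteq V(G)$, we write $N[X]$ for the set of vertices in $X$ or adjacent to $X$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. The length of a path or walk is its number of edges, and logarithms are natural unless a base is given.

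We use the following four results. The first is a case of the Friedman--Pippenger theorem.

\begin{theorem}[\cite{FP}]\label{thm:FP}
A non-empty graph in which $|N[X]|\ge5|X|$ whenever $|X|\le2t-2$ contains every $t$-vertex tree of maximum degree at most $3$.
\end{theorem}

\begin{theorem}[Dirac~\cite{D52}]\label{thm:Dirac}
A $2$-connected graph with no cycle longer than $s$ has no path longer than $s^2$.
\end{theorem}

\begin{lemma}\label{lem:PS}
Suppose that $\overline G$ contains no $K_{m,m}$.
\begin{enumerate}[(a)]
\item \textup{(H\"aggkvist~\cite{H89})} Some path in $G$ misses fewer than $2m$ vertices.
\item \textup{(\cite[Lemma 3.7]{PS20})} Suppose also that $m\ge8$, that $\ell\ge2\cdot10^{49}m$, and that $|N[X]|\ge\ell$ whenever $|X|\ge m$. If two vertices are joined by a path of order at least $8m$, then they are joined by a path of order exactly $\ell$.
\end{enumerate}
\end{lemma}

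\begin{theorem}[Plotkin, Rao and Smith~\cite{PRS}]\label{thm:PRS}
Let $\ell,h$ be positive integers. Every graph on $N\ge2$ vertices has either a $K_h$-minor with branch sets of radius $O(\ell\log N)$, or a set of $O(N/\ell+\ell h^2\log N)$ vertices whose complement splits into two anticomplete sets of size at most $2N/3$. The implied constants are absolute.
\end{theorem}

\begin{cor}\label{cor:minor}
If $d$ is sufficiently large, then every graph of average degree at least $d$ has, for some integer $b\ge d^{1/40}$, a $K_{b^{10}}$-minor with branch sets of radius at most $b$.
\end{cor}
\begin{proof}
Let $f(N)=\frac d4N(2-N^{-0.01})$. Take a non-empty subgraph with $N$ vertices and at least $f(N)$ edges, with $N$ minimal; then $N\ge d/2$. Apply Theorem~\ref{thm:PRS} to it with $\ell=\lceil N^{0.02}\rceil$ and $h=b^{10}$, where $b=\lfloor N^{1/30}\rfloor$. If we do not obtain the required minor, then its edges are covered by two subgraphs of orders $N_1,N_2\le3N/4$ with $N_1+N_2=N+O(N^{0.98})$. By minimality,
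\[f(N)\le f(N_1)+f(N_2)\le\tfrac d4\big(N+O(N^{0.98})\big)\big(2-(3N/4)^{-0.01}\big),\]
which is false for large $N$.
\end{proof}

\subsection{Adjusters}

We need two kinds of gadget. One changes a length by one, and the other by a constant factor.

\begin{defn}
Let $u,v$ be distinct vertices, called \emph{terminals}. An \emph{$r$-switch} is a union of two $u$-$v$ paths of lengths $\ell$ and $\ell+1$, where $\ell\le r$. An \emph{$r$-adjuster} is a union of $u$-$v$ paths, one of each length $r,r+1,\dots,14r$. We call $r$ the \emph{scale}.

An $r$-switch or $r$-adjuster $F\subseteq G$ is \emph{winged} if it comes with disjoint sets $A\ni u$ and $B\ni v$, each of size $r^3$, which meet $F$ only in the terminals, such that every vertex of $A$ is within distance $2r$ of $u$ in $G[A]$, and likewise for $B$ and $v$.
\end{defn}

In both cases $|F|\le300r^2$. We count the wings as part of a winged gadget, which therefore has between $2r^3$ and $3r^3$ vertices when $r\ge300$.

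\begin{defn}
A \emph{network of $r$-adjusters} over a graph $\Gamma$ consists of disjoint connected subgraphs $T_x$ of radius at most $r$, for $x\in V(\Gamma)$, and disjoint \emph{links}, one for each edge of $\Gamma$. The link of $xy$ is an $r$-adjuster whose terminals are extended, by disjoint paths of length at most $2r$, to \emph{ends} in $T_x$ and $T_y$. These paths meet the adjuster only in its terminals, and the link meets $\bigcup_zT_z$ only in its ends. Networks of $r$-switches are defined in the same way.
\end{defn}

A cycle of length $t$ in $\Gamma$ lifts to cycles of the network in which the paths through the $t$ adjusters may be chosen freely, and the remainder has a fixed length of at most $6rt$. Thus, for a network of $r$-adjusters,
\begin{equation}\label{eq:lift}
\text{if $C_t\subseteq\Gamma$, then the network has cycles of all lengths in $[7rt,14rt]$.}
\end{equation}

\section{Expansion and networks}\label{sec:expansion}

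In this section and the next, fix an integer $n\ge3$ and a real number $\lambda\ge2$. Let $r_0$ be a sufficiently large absolute constant, and put
\[r_1=\max\{r_0,\lfloor n/3\rfloor\}\qquad\text{and}\qquad q=\lambda^{r_0}.\]
All scales will be integers that are at least $r_1$.

\begin{defn}
A vertex set is \emph{scattered} if every component it induces has fewer than $n$ vertices. Let $\alpha^*(X)$ be the size of a largest scattered subset of $X$. Let $\rho(G)$ be the maximum of $|X|/\alpha^*(X)$ over non-empty $X\subseteq V(G)$, and let $\rho_s(G)$ be the same maximum over sets of size at most $s$. We say that $G$ is \emph{$D$-expanding} if $|N[I]|>D|I|$ for every non-empty scattered set $I$.
\end{defn}

A non-empty $D$-expanding graph $G$ has $\rho(G)>D$, and satisfies
\begin{equation}\label{eq:exp}
|N[X]|\ge\frac{D}{\rho_s(G)}|X|\qquad\text{whenever }|X|\le s.
\end{equation}

\begin{lemma}\label{lem:core}
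Let $G$ be a graph and let $D\ge1$.
\begin{enumerate}[(a)]
\item There is a scattered set $I$ such that $|N[I]|\le D|I|$ and $G-N[I]$ is $D$-expanding.
\item If $\rho(G)>D$, then $G$ has a non-empty $D$-expanding induced subgraph.
\item If $G$ is $2D$-expanding, then every $Z\subseteq V(G)$ lies in a set $Z'$ such that $|Z'|\le2|Z|$ and $G-Z'$ is $D$-expanding.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take a maximal scattered set $I$, possibly empty, with $|N[I]|\le D|I|$. A set violating expansion in $G-N[I]$ could be added to $I$. For (b), apply (a) to $G[X]$, where $|X|>D\alpha^*(X)$. For (c), apply (a) to $G-Z$. Then $2D|I|\le|N_G[I]|\le D|I|+|Z|$, so $|N_{G-Z}[I]|\le D|I|\le|Z|$.
\end{proof}

A \emph{layer of depth $j$} in $G$ is the set of all vertices at depth $j$ in some rooted tree $T\subseteq G$ of depth $j$. The next lemma holds for any $\lambda\ge2$, and we will also use it with $\lambda^2$ in place of $\lambda$.

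\begin{lemma}\label{lem:layer}
If $|G|\le\lambda^h$ and $\rho(G)>2\lambda D$, where $D\ge1$, then $G$ has a layer $L$ of depth at most $h$ with $|L|>D\alpha^*(L)$.
\end{lemma}
\begin{proof}
Pass to a non-empty $2\lambda D$-expanding induced subgraph, and let $B_j$ be the ball of radius $j$ around one of its vertices. Let $j\ge0$ be least with $|B_{j+1}|\le\lambda|B_j|$. Then $|B_j|\ge\lambda^j$, so $j\le h$, and the set $L$ of vertices at distance exactly $j$ has $|L|\ge|B_j|/2$. Hence $2\lambda D\alpha^*(L)<|B_{j+1}|\le2\lambda|L|$.
\end{proof}

For $D=1$ the layer contains an edge, so $G$ has an odd cycle of length at most $2h+1$. Using the lemma twice deals with small graphs.

\begin{lemma}\label{lem:base}
If $G$ is $C_n$-free, then $\rho_{\lambda^{r_1}}(G)\le q$.
\end{lemma}
\begin{proof}
This is trivial if $r_1=r_0$. Otherwise, a counterexample has an induced subgraph $G'$ with $|G'|\le\lambda^{n/3}$ and $\rho(G')>40\lambda^2$. By Lemma~\ref{lem:layer}, $G'$ has a layer $L$ of depth $j\le n/3$ with $\rho(G[L])>20\lambda$. In turn, $G[L]$ has a layer $L'$ of depth $j'\le n/3$, with root $x$ say, such that $\rho(G[L'])>10$. Since $\rho_{2n-2}\le2$ in every graph, Lemma~\ref{lem:core}(b), \eqref{eq:exp} and Theorem~\ref{thm:FP} give a path $y_0\dots y_{n-1}$ in $L'$.

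Descending from $x$ to $y_i$ and following this path to $y_0$, we obtain $x$-$y_0$ paths in $G[L]$ of all lengths from $j'$ to $j'+n-1$. The tree defining $L$ contains an $x$-$y_0$ path of length between $2$ and $2j$ with no internal vertex in $L$. As $2j+j'\le n$, we find $C_n$, a contradiction.
\end{proof}

We now come to the selection of a scale. In the next lemma, \emph{gadget} means either winged switch throughout or winged adjuster throughout.

\begin{lemma}\label{lem:network}
Let $Q\ge1$ and suppose that $G$ has the following property.
\begin{itemize}
\item[$(*)$] For every $r\ge r_1$, every induced subgraph $G'$ with no gadget of scale in $[r_1,r)$ satisfies $\rho_{\lambda^r}(G')\le Q$.
\end{itemize}
If $\rho(G)>4\lambda Q$, then for some $r\ge r_1$ the graph $G$ contains a network of $r$-switches or $r$-adjusters, respectively, over a graph $\Gamma$ with $d(\Gamma)\ge\lambda^{r/4}$.
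\end{lemma}
\begin{proof}
Passing to an induced subgraph, assume that $N=|G|>4\lambda Q\alpha^*(V(G))$. For $r=r_1,r_1+1,\dots$ do the following. Apply Lemma~\ref{lem:core}(a) with $D=2\lambda Q$ to the current graph, and delete the resulting set $N[I_r]$. In what remains, take a maximal family of disjoint gadgets of scale $r$. Stop if it has at least $N/r^6$ members, and otherwise delete their vertices.

Suppose that we never stop. Once $\lambda^r\ge N$, the $D$-expanding graph at stage $r$ is empty, by $(*)$. As $\bigcup_rI_r$ is scattered, we get $N\le D\alpha^*(V(G))+\sum_{r\ge r_0}3N/r^3<N$, a contradiction.

So we stop at some scale $r$, with a $2\lambda Q$-expanding graph $G^*$ satisfying $\rho_{\lambda^r}(G^*)\le Q$. It contains disjoint gadgets $(F_j,A_j,B_j)$, for $j\in J_0$, where $|J_0|\ge N/r^6$. Put $\Delta=\lfloor\lambda^{r/3}\rfloor$.

\begin{claim}\label{claim:gather}
Let $J$ be a set of at least $N/r^8$ indices, partitioned into classes of size at most $\Delta$. Let $W_j\subseteq V(G^*)$, for $j\in J$, be disjoint sets of size at least $r^3$, and let $Z_0\subseteq V(G^*)$ have size at most $400r^2|J|$. Then there is $J'\subseteq J$ with $|J'|\ge|J|/(5r)$ and, for each $j\in J'$, a path $P_j$ in $G^*-Z_0$ of length at most $r$ from $W_j$ to a vertex called its root, such that
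\begin{itemize}
\item $P_j$ meets $\bigcup_{i\in J'}W_i$ only in its first vertex;
\item there are at most $|J|/\Delta$ roots, and paths with different roots are disjoint;
\item distinct indices with the same root lie in different classes.
\end{itemize}
\end{claim}
\begin{poc}
We choose paths $\Delta$ at a time until at least half of the indices have one. At each step, let $Z$ consist of $Z_0$ and the vertices of the paths chosen so far, and take $Z'$ from Lemma~\ref{lem:core}(c). Then $|Z'|\le r^3|J|/4$, so at least $|J|/4$ indices $j$ without a path have a vertex $w_j\in W_j\setminus Z'$. By \eqref{eq:exp}, the ball of radius $r$ around $w_j$ in $G^*-Z'$ has at least $\lambda^r$ vertices. Some vertex $x$ therefore lies in at least $|J|\lambda^r/(4N)\ge\Delta^2$ of these balls. Choose $\Delta$ of the corresponding indices from different classes, and for each take a shortest $W_j$-$x$ path in $G^*-Z'$.

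Each chosen path meets at most $r$ of the other sets $W_i$. A digraph of maximum out-degree at most $r$ is $(2r+1)$-colourable, so we can retain a $1/(2r+1)$ proportion of the paths to obtain the first property.
\end{poc}

Apply the claim to $J_0$ with singleton classes, $W_j=A_j\cup B_j$ and $Z_0=\bigcup_jV(F_j)$. We obtain a set $J_1$ and paths $P_j$. By symmetry, assume that $P_j$ starts in $A_j$. Join its first vertex to the terminal in $A_j$ by a path $R_j$ in $G[A_j]$ of length at most $2r$.

Now apply the claim to $J_1$, with classes given by the roots of the paths $P_j$, with $W_j=B_j$, and with $Z_0=\bigcup_{j\in J_1}V(F_j\cup P_j\cup R_j)$. We obtain a set $J_2$ and paths $P'_j$, and define $R'_j$ in $G[B_j]$ as before.

For each root $x$ of a path $P_j$ or $P'_j$ with $j\in J_2$, let $T_x$ be the union of all such paths with root $x$. Together with the links $R_j\cup F_j\cup R'_j$, for $j\in J_2$, these form a network over a bipartite graph $\Gamma$. The choice of classes ensures that $\Gamma$ is simple. It has at least $|J_0|/(25r^2)$ edges and at most $2|J_0|/\Delta$ vertices, so $d(\Gamma)\ge\Delta/(25r^2)\ge\lambda^{r/4}$.
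\end{proof}

\section{Constructing adjusters}\label{sec:adjusters}

The aim of this section is the following lemma.

\begin{lemma}\label{lem:adjnetwork}
If $G$ is $C_n$-free and $\rho(G)>10^4\lambda^4q$, then for some $r\ge r_1$ it contains a network of $r$-adjusters over a graph $\Gamma$ with $d(\Gamma)\ge\lambda^{r/4}$.
\end{lemma}

We begin with switches, which we obtain from a shortest odd cycle as in~\cite{HHKL}.

\begin{lemma}\label{lem:switch}
Every $C_n$-free graph satisfies $(*)$ for winged switches with $Q=10q$.
\end{lemma}
\begin{proof}
The case $r=r_1$ is Lemma~\ref{lem:base}. For $r>r_1$, it suffices by Lemma~\ref{lem:core}(b) to find a winged switch of scale in $[r_1,r)$ in any non-empty, $C_n$-free, $10q$-expanding graph $G$ with $|G|\le\lambda^r$. Let $O$ be a shortest odd cycle, of length $2g+1$. By Lemma~\ref{lem:layer} with $\lambda^2$, it exists and $g\le r/2$. Put $t=\max\{g,r_1\}<r$.

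We have $\rho_{t^3}(G)\le q$. For $t=r_1$ this follows from Lemma~\ref{lem:base}. For $t=g$ it follows from Lemma~\ref{lem:layer} and the minimality of $O$, since $t^3\le\lambda^{t-1}$. By \eqref{eq:exp}, $|N[X]|\ge10|X|$ whenever $|X|\le t^3$.

The closed neighbourhood of any vertex meets $O$ in at most three vertices. Indeed, $O$ is induced, and if it is not a triangle then an outside vertex with three neighbours on $O$ would give a shorter odd cycle. Take $u,v$ at distance $g$ on $O$, so that $O$ is a $t$-switch. Start with $A=\{u\}$ and $B=\{v\}$. While $|A|=|B|=a<t^3$, each of these sets has at least $5a$ neighbours outside $V(O)\cup A\cup B$, so we can add $\min\{a,t^3-a\}$ neighbours to each and keep them disjoint. After at most $t$ steps we have the wings.
\end{proof}

Next we combine switches into one adjuster, with no upper bound on its scale.

\begin{lemma}\label{lem:oneadj}
If $G$ is $C_n$-free and $\rho(G)>40\lambda q$, then $G$ contains a winged $s$-adjuster for some $s\ge r_1$.
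\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:network} and~\ref{lem:switch}, $G$ contains a network of $r$-switches over some $\Gamma$, where $r\ge r_1$ and $d(\Gamma)\ge2^{r/4}$. Apply Corollary~\ref{cor:minor} to $\Gamma$, noting that $b\ge2^{r/160}\ge(64r)^2$. Lifting the branch sets to the network gives $b^{10}$ disjoint connected subgraphs of $G$, each of diameter at most $21br$. Any two are joined by a link that meets these subgraphs only in its ends, and has paths of lengths $\ell$ and $\ell+1$ between its ends for some $\ell\le5r$.

Put $t_0=64br$ and $s=t_0^2\le b^3$. Among our subgraphs, select $U_A,U_B,U_*$ and $U_1,\dots,U_{14s}$. Let $u\in U_A$ be the end of the link to $U_1$, and let $v\in U_B$ be the end of the link to $U_*$. For $1\le t\le14s$, consider the $u$-$v$ path which visits $U_1,\dots,U_t,U_*$ in order, using shortest paths inside these subgraphs and the shorter option in each link. Its length $p_t$ satisfies $p_t\ge t$, $p_1\le t_0$ and $p_{t+1}\le p_t+t_0$. Using the switches, we get $u$-$v$ paths of all lengths in $[p_t,p_t+t]$. Since $p_{t_0}\le s$, these intervals for $t_0\le t\le14s$ cover $[s,14s]$. So we have an $s$-adjuster.

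At least $2s^3$ of the subgraphs are still unused. Attach $s^3$ of them to $U_A$ by paths through their links, and take the $s^3$ vertices of the resulting graph nearest to $u$ as one wing. The other wing is obtained from $U_B$ in the same way.
\end{proof}

A single application of Lemma~\ref{lem:layer} now brings the scale down to the logarithm of the order.

\begin{proof}[Proof of Lemma~\ref{lem:adjnetwork}]
Let $q'=40\lambda q$. By Lemma~\ref{lem:network}, it is enough to verify $(*)$ for winged adjusters with $Q=60\lambda^2q'$. The case $r=r_1$ is Lemma~\ref{lem:base}. Let $r>r_1$, put $t=r-1$, and let $G'$ have no winged adjuster of scale in $[r_1,t]$. One of larger scale has more than $2t^3$ vertices, so Lemma~\ref{lem:oneadj} gives $\rho_{2t^3}(G')\le q'$. Hence
\begin{equation}\label{eq:small}
\rho_{4t^3}(G')\le2q'.
\end{equation}

Suppose that $\rho_{\lambda^r}(G')>Q$. By Lemma~\ref{lem:layer} with $\lambda^2$, there is a layer $L$ in $G'$ of depth at most $r/2$ with $|L|>30q'\alpha^*(L)$. In the tree $T$ defining $L$, let $u$ be a deepest vertex with at least $|L|/3$ descendants in $L$. We can form a tree $T_1$ from $u$ and the subtrees below some of its children so that $T_1$ cont	ains between $|L|/3$ and $2|L|/3$ vertices of $L$. Let $T_2=T-(V(T_1)\setminus\{u\})$ and $L_i=L\cap V(T_i)$. Then $|L_i|>10q'\alpha^*(L_i)$ for $i=1,2$.

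By \eqref{eq:small} we have $|L_2|>4t^3$. Let $A$ consist of the $t^3$ vertices of $T_2$ nearest to $u$. By Lemma~\ref{lem:core}(b), \eqref{eq:exp}, \eqref{eq:small} and Theorem~\ref{thm:FP}, $G'[L_1]$ contains every tree with at most $2t^3$ vertices and maximum degree at most $3$. In particular, it contains a path $y_0\dots y_{14t}$ together with an otherwise disjoint binary tree rooted at $y_0$, of order $t^3$ and depth at most $t$. Let $B$ be the vertex set of this binary tree.

All vertices of $L_1$ have the same distance $j\le t$ from $u$ in $T_1$. Descending from $u$ to $y_i$ and following the path to $y_0$ gives a path of length $j+i$. We obtain a $t$-adjuster with terminals $u,y_0$ and wings $A,B$, a contradiction.
\end{proof}

\section{Gaps in the set of cycle lengths}\label{sec:gaps}

In this section we prove the following structural result.

\begin{theorem}\label{thm:structure}
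There is an integer $C$ such that the following holds for all real $K\ge2$ and integers $n\ge3$. Let $G$ be $C_n$-free, and suppose that for every integer $g\ge n$ some integer in $[g,K^g]$ is not the length of a cycle in $G$. Then some set of at least $|G|/K^C$ vertices induces only components of order less than $n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $G$ have $K^C((\chi(H)-1)n+|H|)$ vertices and no cycle with length in $\cL$. For $g\ge n$, the least element of $\cL$ exceeding $g$ is at most $K^g$, so Theorem~\ref{thm:structure} applies. Assign whole components of the resulting set to the classes of a $\chi(H)$-colouring of $H$, one class at a time. Fewer than $n$ vertices are wasted on each class before the last, so every class receives enough vertices. Thus $H\subseteq\overline G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Let $c=1/(C+4)$ and $K=\rho^c\ge2$. If the conclusion fails, then $G$ is $C_n$-free for some $3\le n\le K^3$, and Theorem~\ref{thm:structure} applies. Taking one vertex from each component gives $\alpha(G)\ge|G|/K^{C+3}>|G|/\rho$, a contradiction.
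\end{proof}

We first need a lemma on avoiding rare walks. Its proof adapts an inductive counting method of the kind used by Rosenfeld~\cite{R20}. The \emph{stationary random walk} on a graph without isolated vertices starts at a vertex chosen with probability proportional to its degree, and repeatedly moves to a uniformly random neighbour. Its distribution is invariant under reversal.

\begin{lemma}\label{lem:walks}
Let $\mathcal F$ be a family of walks of length at least $2$ in a non-empty graph $\Gamma$ without isolated vertices. Suppose that, for each $k$, the stationary random walk of length $k$ lies in $\mathcal F$ with probability at most $100^{-k}$. Then $\Gamma$ has arbitrarily long walks with no subwalk in $\mathcal F$.
\end{lemma}
\begin{proof}
Call $v$ \emph{bad} if, for some $k$, the random walk of length $k$ started at $v$ lies in $\mathcal F$ with probability greater than $20^{-k}$. The bad vertices have stationary measure at most $\sum_{k\ge2}5^{-k}=1/20$, so they meet at most a tenth of the edges. Delete them, and then repeatedly delete any vertex that retains less than a quarter of its original degree. The second process removes at most half of the original edges, so a non-empty set $U$ survives.

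Let $w_t$ be the probability that the stationary random walk of length $t$ stays in $U$ and has no subwalk in $\mathcal F$. Then $w_0>0$, and we show by induction that $w_{t+1}\ge w_t/8$. Such a walk stays in $U$ for one more step with probability at least $1/4$, and any new subwalk in $\mathcal F$ must be a final segment. Therefore
\[w_{t+1}\ge\frac{w_t}4-\sum_{k=2}^{t+1}20^{-k}w_{t+1-k}\ge w_t\Big(\frac14-\sum_{k\ge2}\frac{8^{k-1}}{20^k}\Big)\ge\frac{w_t}8.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $\mu\ge2$, and let $1=s_0<s_1<s_2<\cdots$ be an infinite sequence of integers with $s_{i+1}\le\mu^{s_i}$ for all $i\ge0$. If $\Gamma$ has no cycle with length in $\bigcup_i(s_i,2s_i]$, then $d(\Gamma)\le\mu^{50}$.
\end{lemma}
\begin{proof}
We use the following exchange operation. Given distinct $x$-$y$ paths $P$ and $P'$, follow $P'$ beyond their common initial segment until it first returns to $P$, and then follow $P$ to $y$. The resulting path shares a longer initial segment with $P'$. Its symmetric difference with $P$ is a cycle, formed by a subpath of $P$ and a subpath of $P'$.

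For $i\ge1$, an \emph{$i$-block} is a maximal subgraph of $\Gamma$ that is $2$-connected and has no cycle longer than $s_i$. Every cycle of length at most $s_i$ lies in an $i$-block.

\begin{claim}\label{claim:blocks}
Distinct $i$-blocks are edge-disjoint.
\end{claim}
\begin{poc}
Suppose that distinct $i$-blocks $B$ and $B'$ share an edge. Some cycle of $B'$ contains this edge and an edge outside $B$. It contains a path $R$ of length at most $s_i$, with distinct ends $x,y\in V(B)$ and no edges or internal vertices in $B$.

A shortest $x$-$y$ path in $B$ has length at most $s_i/2$, since $x$ and $y$ lie on a common cycle of $B$. With $R$ it forms a cycle of length at most $2s_i$, and hence at most $s_i$. Every other $x$-$y$ path in $B$ can be reached from it by exchanges, each changing the length by at most $s_i$. The lengths of the cycles formed with $R$ cannot cross the gap $(s_i,2s_i]$. So the $2$-connected graph $B\cup R$ has no cycle longer than $s_i$, contradicting the maximality of $B$.
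\end{poc}

Suppose that $d(\Gamma)>\mu^{50}$. In a depth-first search tree of a $1$-block, each vertex is adjacent to fewer than $s_1\le\mu$ of its ancestors. Replacing every $1$-block by such a tree therefore retains at least a $1/\mu$ proportion of the edges, and destroys all cycles of length at most $s_1$. Passing to a further subgraph, we may assume that $\Gamma$ has girth greater than $s_1$ and minimum degree $d\ge\mu^{48}$. From now on, blocks refer to this graph.

Call a walk \emph{valid} if it has no subwalk of the form $xyx$ and, for each $i\ge1$, no subwalk of length $s_i+1$ whose edges all lie in one $(i+1)$-block. Every cycle has length in $(2s_i,s_{i+1}]$ for some $i\ge1$, and so lies in an $(i+1)$-block. A valid walk thus cannot follow a cycle for half of its length. Consequently valid walks are paths, and by the exchange operation
\begin{equation}\label{eq:unique}
\text{there is at most one valid walk from any vertex to any other.}
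\end{equation}

Let $\mathcal F$ be the family of invalid walks whose proper subwalks are all valid. It is closed under reversal. Let $p_k$ be the probability that the stationary random walk $v_0\dots v_k$ lies in $\mathcal F$. Then $p_2\le1/d$, and the only other possibly non-zero values have $k=s_i+1\ge3$ for some $i\ge1$.

Fix such an $i$, and a depth-first search tree in each $(i+1)$-block. A walk of length $k$ in $\mathcal F$ lies in one of these blocks. Since every edge of the block joins a vertex to one of its ancestors, some $v_j$ is an ancestor of all other vertices of the walk. By reversal, at the cost of a factor $2$, we may assume that $j\ge k/2$. Then $j\ge2$ and $j-1\ge k/4$.

Condition on $v_0v_1$, which determines the block by Claim~\ref{claim:blocks}. The walk $v_1\dots v_j$ is valid and ends at a proper ancestor of $v_1$. By Theorem~\ref{thm:Dirac} and \eqref{eq:unique}, there are at most $s_{i+1}^2\le\mu^{2k}$ possibilities for it. Each has conditional probability at most $d^{-k/4}$. Hence
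\[p_k\le2\mu^{2k}d^{-k/4}\le2\mu^{-10k}\le100^{-k}.\]
By Lemma~\ref{lem:walks} there are arbitrarily long valid walks. This is impossible, as valid walks are paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\lambda=K^{6000}$. Since $10^4\lambda^4q=K^{O(1)}$, it suffices to show that $\rho(G)\le10^4\lambda^4q$. Otherwise, Lemma~\ref{lem:adjnetwork} gives a network of $r$-adjusters over some $\Gamma$, where $r\ge\lfloor n/3\rfloor$ and $d(\Gamma)\ge K^{1500r}$.

Put $s_0=1$. Given $s_i$, let $g=14r(s_i+1)\ge n$, choose an integer $\ell\in[g,K^g]$ which is not a cycle length of $G$, and set $s_{i+1}=\lfloor\ell/(14r)\rfloor$. Then $s_i<s_{i+1}\le K^{28rs_i}$. By \eqref{eq:lift}, $\Gamma$ has no cycle with length in $(s_{i+1},2s_{i+1}]$. Lemma~\ref{lem:gaps} with $\mu=K^{28r}$ now gives $d(\Gamma)\le K^{1400r}$, a contradiction.
\end{proof}

\section{Stability and exactness}\label{sec:stability}

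It remains to prove Theorem~\ref{thm:main}(ii). Fix $K$, put $\delta=10^{-60}$ and $M=K^{25000}$, and let $\beta\in(0,\delta)$ be sufficiently small in terms of $K$. By taking $\varepsilon$ small, we may assume that $n$ is large in terms of $\beta$ and that all classes of $H$ have size at most $m=\lfloor\beta n/2\rfloor$. Asymptotic notation refers to $n\to\infty$ with $K$ and $\beta$ fixed, uniformly in $H$.

Write $\sigma=\sigma(H)$, and let $H_k$ be the complete $k$-partite graph with one part of size $\sigma$ and all others of size $m$. Since $H\subseteq H_{\chi(H)}$ and Burr's construction gives the lower bound, it suffices to show that $R(C_\cL,H_k)\le(k-1)(n-1)+\sigma$ for all $k$. This is trivial for $k=1$. Let $k$ be least for which it fails, and let $G$ be a counterexample of order $N=(k-1)(n-1)+\sigma$. Then $N\ge n$ and $k\le3N/n$, and $G$ has the following properties.
\begin{enumerate}[(G1)]
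\item There are no $k$ pairwise anticomplete sets of size $m$.
\item Every set $X$ of size $m$ has $|N[X]|\ge n$.
\item Any two anticomplete sets $X,X'$ of size $m$ have $|N[X\cup X']|\ge2n-1$.
\end{enumerate}
Indeed, (G1) holds because $H_k\not\subseteq\overline G$, and it makes (G3) vacuous for $k=2$. If (G2) or (G3) failed, then by minimality we could find $H_{k-1}$ or $H_{k-2}$ in $\overline G$ outside the closed neighbourhood, and extend it to $H_k$.

Put $\tau=\lceil3\log_Mn\rceil$, so that $K^{8\tau}\le n^{1/1000}$.

\begin{defn}
A set $U$ is \emph{flexible} if any two of its vertices are joined in $G[U]$ by a path of length at most $\tau-2$, and by paths of all lengths in $[0.1|U|,0.9|U|]$. A \emph{hub} is a set $U$ with $\beta n\le|U|\le n/10$ such that, for every $Z\subseteq U$ with $|Z|\le n^{0.9}$, there is a flexible set $U'\subseteq U\setminus Z$ with $|U\setminus U'|\le2|Z|$.
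\end{defn}

In particular, hubs are flexible.

\begin{lemma}\label{lem:hub}
Every set of at least $\delta N$ vertices of $G$ contains a hub.
\end{lemma}
\begin{proof}
Put $\gamma=\delta K^{-C}$. By Theorem~\ref{thm:structure}, the set has a scattered subset of size at least $\gamma N$. Grouping its components, we obtain at least $\gamma N/(4n)$ pairwise anticomplete sets of size $\lceil\gamma n/4\rceil$. In successive rounds, try to replace each current set $X$ by two anticomplete subsets of size $\lfloor|X|/(10M)\rfloor$. If $\beta$ is small enough, all sets in the first $\lceil\log_2(12/\gamma)\rceil$ rounds have size at least $2\beta n$. By (G1) we cannot complete this many rounds. So there is a set $X$ with $2\beta n\le|X|\le n/10$ such that $\overline G[X]$ contains no $K_{x,x}$, where $x=\lfloor|X|/(10M)\rfloor$.

Let $W\subseteq X$ have size at least $6Mx$, and let $\theta\le2M$. Take a largest $Y\subseteq W$ with $|Y|\le2x$ and $|N[Y]\cap W|\le\theta|Y|$. Then $|Y|<x$, since otherwise $|N[Y]\cap W|>|W|-x$. By maximality, every set $Y'\subseteq W\setminus Y$ of size at most $x$ has $|N[Y']\cap(W\setminus Y)|\ge\theta|Y'|$.

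Apply this with $W=X$ and $\theta=2M$, and let $U=X\setminus Y$. We show that $U$ is a hub. Given $Z\subseteq U$ with $|Z|\le n^{0.9}$, apply it again with $W=U\setminus Z$ and $\theta=M$. The new set $Y$ satisfies $2M|Y|\le M|Y|+|Z|$, so $U'=W\setminus Y$ has $|U\setminus U'|\le2|Z|$.

Balls in $G[U']$ grow by a factor of at least $M$ until their size exceeds $x$, so $G[U']$ has diameter at most $2\log_Mn+3\le\tau-2$. Given two vertices of $U'$, grow disjoint connected sets of size $x$ around them in $G[U']$, by doubling as in Lemma~\ref{lem:switch}. By Lemma~\ref{lem:PS}(a), the rest of $U'$ contains a path of order $10x$. There is an edge from one set to the first $x$ vertices of this path, and an edge from the other set to the last $x$. So our two vertices are joined by a path of order at least $8x$. Lemma~\ref{lem:PS}(b) gives paths of every order from $2\cdot10^{49}x$ to $|U'|-x$, and thus $U'$ is flexible.
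\end{proof}

Fix a maximal family of disjoint hubs. It has $p\le N/(\beta n)$ members, and the set $V_0$ of uncovered vertices has size less than $\delta N$. From now on, hubs are members of this family. A \emph{connector} is a path of length $1$ or $2$ between different hubs whose middle vertex, if any, lies in $V_0$. Two hubs are \emph{close} if at least $\sqrt n$ disjoint connectors join them. A \emph{cluster} is the union of the hubs in a component of the graph of close pairs.

\begin{lemma}\label{lem:cluster}
Every cluster has at most $1.5n$ vertices.
\end{lemma}
\begin{proof}
Otherwise, some tree of close hubs has total size between $1.5n$ and $1.6n$. Let $U_1,\dots,U_t$ be the hubs visited, with repetition, by a closed walk using each edge of this tree twice. Then $t\le4/\beta$. Put $w_i=\lceil n^{1/(3i)}\rceil$ for $1\le i\le t$, and read indices modulo $t$.

For each $i$ in turn, choose a connector from $U_i$ to $U_{i+1}$, together with sets $B_i\subseteq U_i$ and $A_{i+1}\subseteq U_{i+1}$ of sizes $w_i$ and $w_{i+1}$. We require each set to induce a connected graph of radius at most $\tau$ around the corresponding end of the connector, and all these vertices to be new. This is possible because only $O(n^{1/3})$ vertices have been used. Indeed, both hubs have flexible subsets which avoid the used vertices and omit only $O(n^{1/3})$ vertices, and some unused connector joins these subsets.

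Next, for $i=1,\dots,t$, we join the connector ends in $A_i$ and $B_i$ by a path in $U_i$. Let $Z_i$ consist of the vertices of $U_i$ that lie on earlier joining paths or in $\bigcup_{j>i}(A_j\cup B_j)$. The earlier paths in $U_i$ will have length $O(\log n)$, so $|Z_i|=o(w_i)$. Hence there is a flexible set $U'_i\subseteq U_i\setminus Z_i$ of size $|U_i|-o(w_i)$, and it meets both $A_i$ and $B_i$. From the two connector ends, follow shortest paths inside $A_i$ and $B_i$ until they first reach $U'_i$. If the hub will be visited again, join the two vertices reached by a shortest path in $U'_i$. Otherwise, we may join them in $U'_i$ by a path of any length in $[0.1|U'_i|,0.9|U'_i|]$.

This produces cycles of all lengths from $0.16n+o(n)$ to $1.35n-o(n)$, including $C_n$, a contradiction.
\end{proof}

A \emph{necklace} is a cyclic sequence of at least two disjoint flexible sets, each of size between $\beta n/2$ and $n/10$, in which consecutive sets are joined by disjoint paths of length at most $2$ with no internal vertex in any of the sets.

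\begin{lemma}\label{lem:necklace}
Let $\Gamma$ be a graph such that, whenever $C_t\subseteq\Gamma$, the graph $G$ contains a necklace with between $t/2$ and $t$ sets. Then $d(\Gamma)\le n^{0.05}$.
\end{lemma}
\begin{proof}
Such a necklace contains a cycle of length at most $\tau t$, using a shortest path in each set. Replace these paths by long paths one at a time, in decreasing order of the size of the set. From the first replacement on, each interval of available lengths overlaps the next. So $G$ has cycles of all lengths in $[\tau t+n/10,\beta nt/5]$. It follows that, for each $\ell\in\cL$, the graph $\Gamma$ has no cycle with length in $[5\ell/(\beta n),\ell/(2\tau)]$.

Let $s_0=1$ and $s_1=\lceil5/\beta\rceil$, and let $s_2<s_3<\cdots$ be the distinct values of $\lfloor\ell/(4\tau)\rfloor$ for $\ell\in\cL$. Then $\Gamma$ has no cycle with length in any $(s_i,2s_i]$. With $\mu=n^{1/1000}$, we have $s_1\le\mu$ and $s_2\le n\le\mu^{s_1}$. Since $\cL$ is $K$-tame, we also have $s_{i+1}\le K^{8\tau s_i}\le\mu^{s_i}$ for $i\ge2$. Now apply Lemma~\ref{lem:gaps}.
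\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take a maximal family of disjoint connectors with at most one between each pair of hubs. Lemma~\ref{lem:necklace} applies to the graph they define on the hubs, so there are at most $n^{0.05}p$ of them. Let $Z$ be the set of their vertices. For each pair of hubs which is joined by one of them but is not close, add to $Z$ the vertices of a maximal family of disjoint connectors between that pair. Then $|Z|=O(n^{0.55}p)$, so $|Z|\le Nn^{-0.4}$, and every connector between different clusters meets $Z$.

For each hub $U$, let $E_U$ be a maximal matching between $U\setminus Z$ and $Z$. We claim that $\sum_U|E_U|=o(N)$. The hubs with more than $n^{0.9}$ vertices in $Z$ have total size $o(N)$. In each other hub, take a flexible subset avoiding $Z$, omitting at most $2|Z|$ vertices in total. The matching edges with an end in one of these subsets define a simple bipartite graph between the subsets and the vertices of $Z$. A cycle of length $t$ in this graph gives a necklace with $t/2$ sets. By Lemma~\ref{lem:necklace}, the graph has at most $n^{0.05}(p+|Z|)=o(N)$ edges, which proves the claim.

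For a cluster $Y$, let
\[S_Y=(Y\cap Z)\ \cup\ \bigcup_{U\subseteq Y}V(E_U)\ \cup\ \big(N[Y\setminus Z]\cap(V_0\setminus Z)\big).\]
The last sets in this union are disjoint for different clusters, so $\sum_Y|S_Y|\le\delta N+o(N)$. Hence some cluster $Y$ has $|S_Y|\le2\delta|Y|\le3\delta n$, by Lemma~\ref{lem:cluster}. Put $X=Y\setminus S_Y$, so that $|X|\ge\beta n/2\ge m$. By the choice of $Z$ and the maximality of the matchings, $N[X]\subseteq X\cup S_Y$.

Let $G'=G[X\cup S_Y]$ and $m'=m+|S_Y|\le4\delta n$. Then $n\le|G'|\le1.6n$, by (G2) and Lemma~\ref{lem:cluster}. Any $m'$ vertices of $G'$ include $m$ vertices of $X$, so by (G2) their closed neighbourhood in $G'$ has size at least $n$. For the same reason, (G3) shows that $\overline{G'}$ contains no $K_{m',m'}$. By Lemma~\ref{lem:PS}(a), $G'$ has a path of order $10m'$, and an edge between its first and last $m'$ vertices gives a cycle of order at least $8m'$. Applying Lemma~\ref{lem:PS}(b) to two consecutive vertices of this cycle, we find a path of order $n$ with adjacent ends. Thus $G$ contains $C_n$, a contradiction.
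\end{proof}

\end{document}
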